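\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\E}{E}
\newcommand{\uy}{\underline{y}}

\title{Income Risk, Credit Limits, and the Necessity of Asset Price Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a long-lived asset in the standard incomplete-markets model with uninsurable labor income risk and a credit limit. Suppose that dividend growth is below income growth but above the stationary interest rate of the economy without the asset. With logarithmic utility, an equilibrium exists and every equilibrium has a bubble, whatever the initial wealth distribution and the size of dividends. The proof does not require equilibria to converge. The threshold is sharp, and the conclusion can fail for every coefficient of relative risk aversion above one. The theorem extends to production economies with log-linear capital accumulation and, under a stronger explicit condition, to linear depreciation.

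\medskip
\noindent\textbf{Keywords:} Bewley--Huggett--Aiyagari model, bubble necessity, credit limit, precautionary saving, rational bubbles.

\medskip
\noindent\textbf{JEL codes:} D52, D53, E21, G12.
\end{abstract}

\section{Introduction}

Safe interest rates have been below the growth rate for much of U.S. history (Blanchard, 2019). A leading explanation is precautionary saving: households who can neither insure their earnings nor borrow much against them bid up the price of stores of value (Bewley, 1980; Huggett, 1993; Aiyagari, 1994). Their demand grows with their income, whereas the payouts of a long-lived asset such as land need not. This raises a theoretical question. In the standard incomplete-markets model, can an asset whose dividends fall behind income still trade at the present value of those dividends?

Recent work suggests that it cannot. Let $G$ be the growth rate of the economy, $G_d$ the growth rate of dividends, and $R^*$ the stationary interest rate that would prevail without the asset. Hirano and Toda (2025) show that the condition
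\begin{equation}
R^*<G_d<G \label{eq:nec}
\end{equation}
makes every equilibrium bubbly in several classes of models. Hirano, Jinnai, and Toda (2022) give the mechanism on which we build. Savers demand a store of value in proportion to a growing economy, the present value of rents would diverge at the counterfactual interest rate, and so the price must grow with the economy and detach from rents. In these papers, however, agents either live for two periods or have policies that aggregate exactly. With labor income risk the whole wealth distribution is a state variable, and to our knowledge it has remained open whether \eqref{eq:nec} forces a bubble. The usual argument is that a fundamentally priced asset becomes negligible, so that the interest rate approaches $R^*$. But households continue to borrow, lend, and accumulate capital when the asset is negligible, and nothing guarantees that the interest rate settles down.

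We answer the question for a Huggett economy with an arbitrary finite-state income process and a credit limit below the lowest income. Theorem~\ref{thm:main} shows that, with logarithmic utility, an equilibrium exists and \eqref{eq:nec} makes every equilibrium bubbly. The theorem holds for any initial distribution and dividends of any size, and it bounds the asset price from below at every date.

The proof replaces convergence with convexity. In present-value terms, a household with logarithmic utility cares about prices only through the sequence of present-value wages, and its wealth is a convex function of that sequence. We add up the time shifts of an arbitrary price path with geometric weights. The result is a path on which the interest rate never falls below a level of our choosing, provided that the weighted sum converges. A finite present value of dividends allows us to choose any level below $G_d$, and in particular one above $R^*$. Discounted aggregate wealth is therefore at least what households would hold in a steady state with excess saving. The asset must absorb this saving, so its price grows with income.

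Two further results delimit the theorem. The threshold is sharp: fundamental equilibria can exist when $G_d$ is just below $R^*$ (Proposition~\ref{prop:sharp}). The restriction on preferences cannot be dropped: for every coefficient of relative risk aversion above one, there is an economy that has a unique stationary interest rate, satisfies \eqref{eq:nec}, and has a fundamental equilibrium (Proposition~\ref{prop:crra}). In that equilibrium the interest rate cycles around an average above $R^*$. The convergence step in the usual argument is thus false in general.

In \S\ref{sec:general}, we add capital. With Cobb--Douglas production and log-linear accumulation, which includes full depreciation, \eqref{eq:nec} is again sufficient and sharp. With linear partial depreciation, as in Aiyagari (1994), we prove necessity under a stronger explicit condition, and we do not know whether \eqref{eq:nec} alone suffices. Neither result restricts initial capital or the size of dividends.

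\subsection{Related Literature}

\paragraph{Rational bubbles}
Bewley (1980) shows that infinitely lived agents facing short-sale constraints may value a useless asset. Kocherlakota (1992) and Santos and Woodford (1997) show that bubbles on assets in positive net supply generally require an infinite present value of aggregate income. Bosi, Le Van, and Pham (2022) construct bubbles on dividend-paying assets in deterministic economies with infinitely lived agents. Bloise and Citanna (2019) study collateral economies under a gains-from-trade assumption and show that trade persists, and bubbles arise in the limit, as assets become scarce. Our hypothesis instead compares dividend growth with a stationary interest rate, and trade in our model can continue without the asset.

\paragraph{Bubble necessity}
The idea goes back to Wilson (1981, \S7) and Tirole (1985, Proposition~1(c)). The closest results are those of Hirano and Toda (2025, \S V) and Hirano, Jinnai, and Toda (2022). The former treat two infinite-horizon economies, one with investment shocks and no labor income and one with preference shocks and quasi-linear utility. The latter allow investors to borrow and locate the leverage at which land becomes bubbly. None of these economies has uninsurable labor income risk. For two-period overlapping generations, Bosi, Le Van, and Pham (2025) sharpen the conditions for necessity. Pham and Toda (2026) show that Tirole's claim can fail because capital collapses, and they restore it for sufficiently large initial capital. We show that capital cannot collapse in our production economy. Our counterexample has a different source, namely cycles.

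\paragraph{Dynamics of incomplete-markets models}
A\c{c}\i kg\"oz (2018), Light (2020), and Walsh (2026) study the existence, uniqueness, and multiplicity of stationary equilibria. Walsh also remarks on how little is known away from steady states. Miao (2006) and Cao (2020) prove the existence of nonstationary equilibria in economies with capital. Ndiaye (2026) studies finite-horizon transitions in a continuous-time Huggett economy and obtains uniqueness conditional on intertemporal gross substitutes. We need neither gross substitutes nor uniqueness.

\paragraph{Convexity of saving}
The concavity of the harmonic mean, which we use repeatedly, is the property behind the concavity of the consumption function (Carroll and Kimball, 1996). Huggett (2004) uses convex saving rules to rank mean wealth across earnings processes. Light (2020) shows that saving increases with a constant interest rate when risk aversion is at most one, and Lemma~\ref{lem:compare} is a version of this monotonicity for arbitrary paths. The step that appears to be new is to apply convexity across time shifts of an equilibrium price path (Proposition~\ref{prop:key}).

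\section{Endowment benchmark}\label{sec:simple}

We first study an economy without production, in which the argument is shortest. The results on household behavior in this section apply unchanged in \S\ref{sec:general}.

\subsection{Model}

\paragraph{Agents and income}
Time is indexed by $t=0,1,\dots$. A unit mass of households have utility $\E\sum_{t=0}^\infty\beta^t\log c_t$, where $\beta\in(0,1)$.\footnote{To avoid assuming that this sum converges, we call a feasible plan $c$ optimal if no feasible plan $c'$ overtakes it, that is, if $\liminf_{T}\E\sum_{t\le T}\beta^t(\log c_t'-\log c_t)\le0$ for all feasible $c'$. This is the usual criterion when lifetime utility is well defined and finite.} A household earns $w_ty_t$, where $w_t=G^t$ with $G\ge1$ is the wage and $y_t=y(s_t)$ is idiosyncratic. There is no aggregate risk. As usual, we invoke a law of large numbers and write aggregates as expectations.

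\paragraph{Assets and budget constraints}
A long-lived asset in unit supply pays the dividend $D_t$ and trades at the ex-dividend price $P_t>0$. Households also trade a bond in zero net supply with gross return $R_t>0$. Both assets are safe, so
\begin{equation}
R_tP_t=P_{t+1}+D_{t+1}. \label{eq:noarb}
\end{equation}
Let $a_t$ be a household's financial wealth at the start of date $t$. The budget and credit constraints are
\begin{equation}
c_t+a_{t+1}/R_t=a_t+w_ty_t,\qquad a_{t+1}\ge-bw_{t+1}. \label{eq:budget}
\end{equation}
Initial wealth is $a_0=\theta(P_0+D_0)+B_0$, where the share $\theta\ge0$ has mean one and the bond position $B_0\ge-bw_0$ has mean zero. The pair $(\theta,B_0)$ may be correlated with $s_0$ in any way, but is independent of later states given $s_0$.

\begin{asmp}\label{asmp:y}
The state $s_t$ follows a stationary Markov chain on a finite set, each state has positive probability, $\E y_t=1$, and $0\le b<\uy\coloneqq\min_sy(s)$.
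\end{asmp}

\begin{asmp}\label{asmp:D}
Dividends satisfy $D_t>0$ and $D_{t+1}/D_t\to G_d\in(0,G)$.
\end{asmp}

The chain may be periodic or reducible. The bound on $b$ ensures that debts can be repaid at any interest rate.

\paragraph{Individual behavior}
Let $q_0=1$ and $q_{t+1}=q_t/R_t$. Define the present values $\omega_t=q_tw_t$, $x_t=q_tc_t$, and $v_t=q_ta_t$. Then \eqref{eq:budget} becomes
\begin{equation}
x_t+v_{t+1}=v_t+\omega_ty_t,\qquad v_t\ge-b\omega_t. \label{eq:pv}
\end{equation}
Because $\log c_t=\log x_t-\log q_t$, prices matter to the household only through $\omega=(\omega_t)$. A \emph{plan for} a positive sequence $\omega$ is a process $(x,v)$ satisfying \eqref{eq:pv} in which $x_t>0$ and $v_{t+1}$ are known at date $t$. We call a plan \emph{frugal} if it satisfies the Euler inequality
\begin{equation}
\beta x_t\le H_t(x_{t+1}),\qquad H_t(x)\coloneqq1/\E_t[1/x], \label{eq:euler}
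\end{equation}
at every date and history. The harmonic mean $H_t$ is increasing, concave, and homogeneous of degree one, hence superadditive. Therefore \emph{frugality is preserved under addition}: if $(x^j,v^j)$ is frugal for $\omega^j$ and $\lambda_j>0$, then $\sum_j\lambda_j(x^j,v^j)$ is frugal for $\sum_j\lambda_j\omega^j$ whenever the sums converge.

\begin{lem}[Optimal plans]\label{lem:opt}
Suppose Assumption~\ref{asmp:y} holds. For every positive sequence $\omega$ and every $v_0\ge-b\omega_0$, there is a unique optimal plan. A plan is optimal if and only if it is frugal, \eqref{eq:euler} holds with equality whenever $v_{t+1}>-b\omega_{t+1}$, and
\begin{equation}
x_t\ge(1-\beta)(v_t+\omega_ty_t+b\omega_{t+1}). \label{eq:floor}
\end{equation}
The optimal plan is continuous in $(\omega,v_0,b)$ under pointwise convergence.
\end{lem}

Let $C_t=\E c_t$. Since $H_t(x)\le\E_tx$, taking expectations in \eqref{eq:euler} and \eqref{eq:floor} gives
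\begin{equation}
q_{t+1}C_{t+1}\ge\beta q_tC_t,\qquad C_t\ge(1-\beta)(\E a_t+w_t). \label{eq:agg}
\end{equation}
The ratio $\omega_t/\omega_{t+1}$ is the interest rate divided by wage growth. The next lemma says that a frugal household facing higher rates is always wealthier, relative to the wage, than an optimizing household facing lower rates.

\begin{lem}[Comparison]\label{lem:compare}
Suppose Assumption~\ref{asmp:y} holds. Let $(x,v)$ be a plan for $\omega$ satisfying the conditions in Lemma~\ref{lem:opt}, and let $(x',v')$ be a frugal plan for $\omega'$. If $\omega_t'/\omega_{t+1}'\ge\omega_t/\omega_{t+1}$ for all $t$ and $v_0'/\omega_0'\ge v_0/\omega_0$, then $v_t'/\omega_t'\ge v_t/\omega_t$ at every date and history.
\end{lem}

\begin{proof}
Suppose the conclusion holds at date $t$. Multiplying $(\omega',x',v')$ by a constant, we may assume $\omega_{t+1}'=\omega_{t+1}$. Then $\omega_t'\ge\omega_t$, and $\omega_n'\le\omega_n$ for $n>t$. For $n\ge t$, define
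\[
\Delta_n=(v_{n+1}-v_{n+1}')^+,\qquad L_n=(1/x_n-1/x_n')^+.
\]
If $\Delta_n>0$, then $v_{n+1}>-b\omega_{n+1}'\ge-b\omega_{n+1}$, so the first plan satisfies \eqref{eq:euler} with equality at date $n$. Hence $L_n\le\beta\E_nL_{n+1}$. If in addition $L_{n+1}>0$, then $x_{n+1}'>x_{n+1}$, and \eqref{eq:pv} gives $\Delta_{n+1}\ge\Delta_n$. In all cases, therefore,
\[
L_n\Delta_n\le\beta\E_n[L_{n+1}\Delta_{n+1}].
\]
By \eqref{eq:floor}, $\Delta_n\le v_{n+1}+b\omega_{n+1}\le\beta x_n/(1-\beta)$, so $L_n\Delta_n\le\beta/(1-\beta)$. Iterating yields $L_t\Delta_t=0$. If $\Delta_t>0$, then $x_t'\le x_t$. Since $v_t/\omega_t+y_t>0$, it follows that
\[
v_{t+1}'=\omega_t'(v_t'/\omega_t'+y_t)-x_t'\ge\omega_t(v_t/\omega_t+y_t)-x_t=v_{t+1},
\]
a contradiction. Thus $\Delta_t=0$, which completes the induction.
\end{proof}

\subsection{Equilibrium}

\begin{defn}\label{defn:eq}
An \emph{equilibrium} consists of positive sequences $(R_t,P_t)$ satisfying \eqref{eq:noarb} and optimal household plans such that $\E a_t=P_t+D_t$ and $C_t=w_t+D_t$ for all $t$.
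\end{defn}

Iterating \eqref{eq:noarb} gives $q_tP_t=\sum_{n>t}q_nD_n+\lim_{T}q_TP_T$. An equilibrium is \emph{fundamental} if the limit is zero and \emph{bubbly} if it is positive. We use the Bubble Characterization Lemma (Montrucchio, 2004, Proposition~7; Hirano and Toda, 2025, Lemma~1): when $P_t>0$ for all $t$, there is a bubble if and only if
\begin{equation}
\sum_{t=1}^\infty D_t/P_t<\infty. \label{eq:char}
\end{equation}

We next define $R^*$. A constant interest rate $R=zG$ corresponds to $\omega_t=z^{-t}$. For $z\in(0,1/\beta)$, let $W_t(z)=\E[v_t/\omega_t]$ be the mean wealth--wage ratio of optimizing households who face this sequence and start at the credit limit.

\begin{lem}[Stationary wealth]\label{lem:W}
Suppose Assumption~\ref{asmp:y} holds. Then $W_t(z)$ increases to a finite limit $W(z)$. The function $W$ is continuous in $(z,b)$, nondecreasing in $z$, and equal to $-b$ for small $z$. It is the mean of an invariant distribution of the wealth--wage ratio at rate $z$, and every invariant distribution at a rate $z'\ge z$ has mean at least $W(z)$.
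\end{lem}

Define
\begin{equation}
R^*\coloneqq G\sup\{z\in(0,1/\beta):W(z)\le0\}. \label{eq:Rstar}
\end{equation}
By Lemma~\ref{lem:W}, whenever $R^*<G/\beta$, it is the highest stationary equilibrium interest rate of the economy without the asset. Moreover, $R^*<G_d$ if and only if $W(G_d/G)>0$.

The following proposition links an arbitrary price path to this stationary object.

\begin{prop}[Discounted wealth bound]\label{prop:key}
Suppose Assumption~\ref{asmp:y} holds and households optimize given a positive sequence $\omega$. Let $M_t=\E v_t$. If $z\in(0,1/\beta)$ and $\sum_tz^t\omega_t<\infty$, then for every $t$,
\begin{equation}
\sum_{j=0}^\infty z^jM_{t+j}\ge W_t(z)\sum_{j=0}^\infty z^j\omega_{t+j}. \label{eq:key}
\end{equation}
\end{prop}

\begin{proof}
For each $j\ge0$, let $(x^j,v^j)$ be the optimal plan for the shifted sequence $(\omega_{j+t})_{t\ge0}$ with $v_0^j=-b\omega_j$. Let all of these plans be driven by the same chain. From date $j$ on, a household in the economy solves the same problem with at least as much initial wealth, and its state has the stationary distribution. Lemma~\ref{lem:compare} therefore gives $M_{j+t}\ge\E v_t^j$.

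Define $\Omega_t=\sum_jz^j\omega_{j+t}$ and $(x',v')=\sum_jz^j(x^j,v^j)$. These sums converge because \eqref{eq:pv} bounds $x_t^j$ and $|v_t^j|$ by a constant multiple of $\omega_j+\dots+\omega_{j+t+1}$. The plan $(x',v')$ is frugal for $\Omega$ and starts at the credit limit. Furthermore,
\[
\Omega_t=\omega_t+z\Omega_{t+1}\implies\Omega_t/\Omega_{t+1}\ge z.
\]
Applying Lemma~\ref{lem:compare} to $\Omega$ and $(z^{-t})$, we obtain $\E v_t'\ge W_t(z)\Omega_t$. Since $\sum_jz^jM_{j+t}\ge\E v_t'$, the result follows.
\end{proof}

\begin{thm}[Bubble necessity: benchmark model]\label{thm:main}
Suppose Assumptions~\ref{asmp:y} and~\ref{asmp:D} hold. Then:
\begin{enumerate}
\item An equilibrium exists.
\item If $R^*<G_d$, every equilibrium is bubbly. For every $z\in(R^*/G,G_d/G)$ and every $t$,
\begin{equation}
P_t+D_t\ge(1-z)W_t(z)G^t, \label{eq:bound}
\end{equation}
and $P_t/G^t$ is bounded above and away from zero.
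\end{enumerate}
\end{thm}

\begin{proof}
Appendix~\ref{sec:exist} proves (i). For (ii), take any equilibrium and fix $z\in(R^*/G,G_d/G)$. Then $z<1$ and $W(z)>0$. Because $\sum_tq_tD_t\le P_0+D_0$ and $D_t\ge(zG)^t$ for large $t$, we have $\sum_tz^t\omega_t<\infty$. By \eqref{eq:noarb}, $M_t=q_t(P_t+D_t)$ is decreasing. When $W_t(z)\ge0$, Proposition~\ref{prop:key} thus gives
\[
\frac{q_t(P_t+D_t)}{1-z}\ge\sum_{j=0}^\infty z^jM_{t+j}\ge W_t(z)q_tG^t.
\]
This proves \eqref{eq:bound}, which is trivial when $W_t(z)<0$. Since $D_t/G^t\to0$, we obtain $\liminf P_t/G^t\ge(1-z)W(z)>0$. The dividend yield then decays geometrically, so \eqref{eq:char} holds. Finally, \eqref{eq:agg} and market clearing give $P_t\le\beta(G^t+D_t)/(1-\beta)$.
\end{proof}

The theorem also excludes bubbles that become negligible relative to the economy. It does not assert that the equilibrium is unique or that $P_t/G^t$ converges.

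\section{Credit, risk aversion, and bubble necessity}\label{sec:scope}

This section examines the hypotheses of Theorem~\ref{thm:main}. We first relate $R^*<G_d$ to income risk and credit, and show that the threshold cannot be lowered. We then show that the theorem does not extend to higher risk aversion.

\subsection{The credit threshold and its sharpness}

Let $\kappa\coloneqq\max_s\E[y_t/y_{t+1}\mid s_t=s]$. By stationarity and Jensen's inequality, $\kappa\ge1$.

\begin{prop}[Credit threshold]\label{prop:credit}
Suppose Assumptions~\ref{asmp:y} and~\ref{asmp:D} hold. Then $R^*$ is nondecreasing in $b$ and equals $G/(\beta\kappa)$ at $b=0$. If $\beta\kappa G_d>G$, there exists $\bar b\in(0,\uy]$ such that $R^*<G_d$ if and only if $b<\bar b$.
\end{prop}

\begin{proof}
An optimal plan under a tighter limit is frugal under a looser one. By Lemma~\ref{lem:compare}, $W$ is therefore nonincreasing in $b$. At $b=0$, we have $W(z)=0$ if and only if never saving is optimal, which by Lemma~\ref{lem:opt} means $\beta z\kappa\le1$. The last claim follows from the monotonicity and continuity of $W(G_d/G)$ in $b$.
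\end{proof}

For example, if $y_t$ is independent over time and equally likely to be $0.5$ or $1.5$, then $\kappa=2$. With $\beta=0.96$, a bubble is necessary under sufficiently tight credit whenever $0.53<G_d/G<1$.

The direction of the threshold differs from that in Hirano, Jinnai, and Toda (2022). There, credit finances investment and speeds up growth, so relaxing it can make a bubble necessary. Here, credit finances consumption, and private debt competes with the asset as a store of value.

\begin{prop}[Sharpness]\label{prop:sharp}
Suppose Assumption~\ref{asmp:y} holds and $R^*<G$. For every $G_d\in(\beta R^*,R^*)$, there are dividends with $D_t/G_d^t$ converging to a positive constant, and an initial distribution, for which a fundamental equilibrium exists.
\end{prop}

Thus, for every income process and credit limit with $R^*<G$, no smaller number can replace $R^*$ in Theorem~\ref{thm:main}. The other inequality in \eqref{eq:nec} cannot be reversed either. If $G_d>G$, the upper bound on $P_t$ in the proof of the theorem keeps the dividend yield away from zero, so no equilibrium is bubbly.

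\subsection{Why higher risk aversion can restore fundamental pricing}

Proposition~\ref{prop:key} says that, under logarithmic utility, fluctuations in interest rates cannot reduce discounted wealth below its stationary benchmark. With stronger income effects, cycles can sustain an average interest rate above $R^*$. Dividends growing faster than $R^*$ may then have a finite present value even though the asset becomes negligible.

\begin{prop}[Failure for risk aversion above one]\label{prop:crra}
Replace $\log c$ by $c^{1-\gamma}/(1-\gamma)$. For every $\gamma>1$ and $\beta\in(0,1)$, there is an economy satisfying Assumptions~\ref{asmp:y} and~\ref{asmp:D}, with $G=1$ and $D_t=D_0G_d^t$, such that:
\begin{enumerate}
\item the economy without the asset has a unique stationary equilibrium interest rate $R^*$, and $R^*<G_d<G$;
\item the economy with the asset has a fundamental equilibrium.
\end{enumerate}
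\end{prop}

The construction uses alternating incomes, as in Bewley (1980) and Woodford (1990), and a cycle driven by income effects, as in Grandmont (1985). It has very low interest rates and is not meant as a calibration.

\section{General model}\label{sec:general}

We now introduce capital. The wage becomes endogenous, and the long-lived asset is no longer the only store of value in positive net supply.

\subsection{Model}

\paragraph{Production}
Output is $Y_t=K_t^\alpha G^{(1-\alpha)t}$, where $\alpha\in(0,1)$ and $K_0>0$ is given. The wage is $w_t=(1-\alpha)Y_t$. Let $F_t=Y_t+(1-\delta)K_t$. Goods are divided between consumption and an input $J_t$ into next period's capital:
\begin{equation}
C_t+J_t=F_t+D_t,\qquad K_{t+1}=K_t^\mu J_t^{1-\mu}. \label{eq:tech}
\end{equation}
We consider two specifications.
\begin{itemize}
\item \emph{Log-linear accumulation:} $\delta=1$ and $\mu\in[0,1)$. Here $J_t$ is investment and $\mu$ governs the durability of capital, as in Hercowitz and Sampson (1991). The case $\mu=0$ is full depreciation.
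\item \emph{Linear depreciation:} $\mu=0$ and $\delta\in(0,1)$. Here $J_t=K_{t+1}$, as in Aiyagari (1994).
\end{itemize}

\paragraph{Equilibrium conditions}
Let $S_t$ be the market value of the capital stock at the start of date $t$, including its current earnings. Competition and constant returns require
\begin{subequations}\label{eq:firm}
\begin{align}
q_tJ_t&=(1-\mu)q_{t+1}S_{t+1}, \label{eq:firm_J}\\
q_tS_t&=q_t(F_t-w_t)+\mu q_{t+1}S_{t+1}. \label{eq:firm_S}
\end{align}
\end{subequations}
When $\mu=0$, these reduce to $R_t=\alpha Y_{t+1}/K_{t+1}+1-\delta$. Households are as in \S\ref{sec:simple}, except that initial wealth also includes $\theta^KS_0$, where $\theta^K\ge0$ has mean one.

\begin{defn}\label{defn:eq2}
An \emph{equilibrium} consists of positive sequences $(R_t,P_t,K_t,J_t,S_t)$ and optimal household plans satisfying \eqref{eq:noarb}, \eqref{eq:tech}, \eqref{eq:firm}, and $\E a_t=S_t+P_t+D_t$ for all $t$.
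\end{defn}

Let $\nu=\mu+(1-\delta)/G$. On a balanced growth path with interest rate $zG$, equations \eqref{eq:tech} and \eqref{eq:firm} imply $z>\nu$ and
\[
S_t/w_t=\psi(z)\coloneqq\frac{\alpha}{1-\alpha}\frac{z}{z-\nu}.
\]
For a given $\nu$, the two specifications therefore have the same stationary interest rates. We extend \eqref{eq:Rstar} by setting
\[
R^*\coloneqq G\sup\{z\in(\nu,1/\beta):W(z)\le\psi(z)\}.
\]
Because $\psi$ is nonincreasing, $R^*$ is again the highest stationary equilibrium interest rate without the asset whenever $R^*<G/\beta$.

\subsection{Asymptotic behavior}

With two-period lives, large dividends can crowd out capital permanently (Pham and Toda, 2026). With infinite lives, the high interest rates that accompany scarce capital force consumption to grow, which prevents a collapse.

\begin{lem}[Bounds on capital]\label{lem:K}
Suppose Assumptions~\ref{asmp:y} and~\ref{asmp:D} hold. In every equilibrium, $K_t/G^t$ is bounded above and away from zero, and $(S_t+P_t)/G^t$ is bounded above. Under linear depreciation,
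\begin{equation}
\limsup_{t\to\infty}\frac{S_t}{w_t}\le\bar\psi\coloneqq\frac{1}{1-\alpha}\left(\alpha+\frac{\beta\nu}{1-\beta\nu}\right). \label{eq:psibar}
\end{equation}
\end{lem}

\begin{thm}[Bubble necessity: general model]\label{thm:general}
Suppose Assumptions~\ref{asmp:y} and~\ref{asmp:D} hold. Then:
\begin{enumerate}
\item An equilibrium exists under either specification.
\item Under log-linear accumulation, if $R^*<G_d$, every equilibrium is bubbly and $P_t/G^t$ is bounded above and away from zero. The threshold is sharp: Proposition~\ref{prop:sharp} remains true.
\item Under linear depreciation, if $W(G_d/G)>\bar\psi$, every equilibrium is bubbly and $P_t/G^t$ is bounded above and away from zero.
\end{enumerate}
\end{thm}

\begin{proof}
Appendices~\ref{sec:exist} and~\ref{sec:sharp} prove existence and sharpness. Take any equilibrium and any $z\in(0,G_d/G)$. By Lemma~\ref{lem:K} and $\sum_tq_tD_t<\infty$, the sums
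\[
\Omega_t=\sum_{j=0}^\infty z^j\omega_{t+j},\qquad\Sigma_t=\sum_{j=0}^\infty z^jq_{t+j}S_{t+j}
\]
are finite. Because $q_t(P_t+D_t)$ is decreasing, Proposition~\ref{prop:key} gives
\begin{equation}
\frac{q_t(P_t+D_t)}{1-z}\ge W_t(z)\Omega_t-\Sigma_t. \label{eq:keyK}
\end{equation}
In case (ii), choose $z>R^*/G$, so that $z>\mu$ and $W(z)>\psi(z)$. Equation \eqref{eq:firm_S} and $z\Sigma_{t+1}\le\Sigma_t$ imply
\[
\Sigma_t=\frac{\alpha}{1-\alpha}\Omega_t+\mu\Sigma_{t+1}\le\frac{\alpha}{1-\alpha}\Omega_t+\frac{\mu}{z}\Sigma_t,
\]
and hence $\Sigma_t\le\psi(z)\Omega_t$. In case (iii), use the continuity of $W$ to choose $z$ with $W(z)>\bar\psi$. By \eqref{eq:psibar}, $\limsup\Sigma_t/\Omega_t\le\bar\psi$.

In both cases, there is an $\epsilon>0$ such that the right-hand side of \eqref{eq:keyK} is at least $\epsilon\Omega_t\ge\epsilon q_tw_t$ for large $t$. Lemma~\ref{lem:K} then gives $\liminf P_t/G^t>0$, and \eqref{eq:char} follows.
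\end{proof}

The two specifications differ because the present value of capital is linear in $\omega$ under log-linear accumulation, so it can be added across time shifts. Under linear depreciation it is not, and we use the bound $\bar\psi$ instead. As $\delta\to1$, $\bar\psi\to\alpha/(1-\alpha)$ and the condition approaches the sharp one.

To gauge the gap, let $\alpha=0.36$, $\beta=0.96$, $\delta=0.08$, $G=1.02$, and $G_d=1$. Condition \eqref{eq:nec} requires a stationary wealth--wage ratio $W(G_d/G)$ above approximately $7.03$, whereas part (iii) requires approximately $10.65$. Sufficiently severe income risk brings this ratio arbitrarily close to $16$.\footnote{Let $b=0$ and let $y_t$ be independent over time, equal to $\uy$ with probability $1-p$ and to a single higher value otherwise. Iterating \eqref{eq:euler} along $N$ low draws, as in Walsh (2026), gives $x_t\sum_{n=0}^N[\beta(1-p)]^n\le v_t+\omega_ty_t+\uy\sum_{n=1}^N\omega_{t+n}$. Together with \eqref{eq:floor}, this implies $W(z)\to\beta z/(1-\beta z)$ as $p,\uy\to0$.}

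\section{Concluding remarks}

With logarithmic utility, precautionary saving makes a bubble necessary whenever dividend growth lies between the stationary interest rate and income growth. This holds in endowment economies with credit and in production economies with log-linear accumulation, however the wealth distribution and interest rates evolve. The stationary interest rate is the exact threshold in these economies, but it ceases to be a valid benchmark when risk aversion exceeds one. We leave open the case of risk aversion below one, credit limits at or above the lowest income, and the exact threshold under linear partial depreciation.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:opt}}

Let $u_t=v_t+b\omega_t$ and $e_t=\omega_t(y_t-b)+b\omega_{t+1}>0$. Then \eqref{eq:pv} becomes $x_t+u_{t+1}=u_t+e_t$ with $u_t\ge0$, and \eqref{eq:floor} is equivalent to each of
\begin{equation}
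u_{t+1}\le\beta(u_t+e_t),\qquad u_{t+1}\le\beta x_t/(1-\beta). \label{eq:floor2}
\end{equation}

\emph{Necessity.} The Euler conditions follow by perturbing $u_{t+1}$ at a single history. For \eqref{eq:floor2}, we use a standard scaling argument; see Ndiaye (2026, Lemma~2) for a continuous-time version. At a given history, consume an additional $\epsilon u_{t+1}$ and multiply all later consumption by $1-\epsilon$. This is feasible and changes continuation utility by
\[
\log(1+\epsilon u_{t+1}/x_t)+\frac{\beta}{1-\beta}\log(1-\epsilon),
\]
which is positive for small $\epsilon>0$ if \eqref{eq:floor2} fails.

\emph{Sufficiency and uniqueness.} Suppose $(x,u)$ satisfies the stated conditions and $(x',u')$ is feasible with $u_0'=u_0$. Concavity, summation by parts, and the Euler conditions give
\[
\E\sum_{t=0}^T\beta^t\log\frac{x_t'}{x_t}\le\E\sum_{t=0}^T\beta^t\frac{x_t'-x_t}{x_t}\le\beta^T\E\frac{u_{T+1}}{x_T}\le\frac{\beta^{T+1}}{1-\beta}\to0.
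\]
Thus the plan is optimal. Lemma~\ref{lem:compare}, whose proof uses only the stated conditions, shows that at most one plan satisfies them.

\emph{Existence and continuity.} The problem with last date $T$ and $\omega_{T+1}=0$ has a unique solution. By the same perturbations, it satisfies \eqref{eq:floor2} for $t\le T$ and the Euler conditions for $t<T$. Consider any sequence of problems whose horizons are infinite or tend to infinity and whose data $(\omega,v_0,b)$ converge pointwise. At each history, consumption is bounded above by the budget constraints and below by $(1-\beta)e_t$. There are countably many histories, so every subsequence of solutions has a pointwise convergent further subsequence. Its limit satisfies the stated conditions. By uniqueness, the whole sequence converges to the optimal plan of the limiting problem. \hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lem:W}}\label{sec:W}

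We give a construction that is also needed in Appendix~\ref{sec:sharp}. Extend the chain to $t\in\mathbb Z$, and let $\omega$ be a two-sided positive sequence with $\sup_t\omega_t/\omega_{t+1}<1/\beta$. Let $v^{(n)}$ be the optimal wealth process that starts at the credit limit at date $-n$. By Lemma~\ref{lem:compare}, $v_t^{(n)}$ is nondecreasing in $n$. By \eqref{eq:floor2},
\[
v_t^{(n)}+b\omega_t\le\sum_{j\ge1}\beta^je_{t-j}<\infty.
\]
By Lemma~\ref{lem:opt}, the limit as $n\to\infty$ defines a plan that is optimal from every date on. We call it the \emph{long-run plan} for $\omega$ and write $\mathcal V(\omega)=\E v_0$.

For $\omega_t=z^{-t}$, the process $(v_t/\omega_t,s_t)$ is stationary and $W_n(z)=\E v_0^{(n)}\uparrow\mathcal V(\omega)\eqqcolon W(z)$. The monotonicity in $z$ and the claim about other invariant distributions follow from Lemma~\ref{lem:compare}. If $\beta z(\max_sy(s)-b)\le\uy-b$, staying at the credit limit satisfies the conditions in Lemma~\ref{lem:opt}, so $W(z)=-b$.

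It remains to prove continuity. For $\Delta\ge0$, adding $((1-\beta)\beta^t\Delta,\beta^t\Delta)$ to an optimal plan $(x_t,v_t)$ gives a frugal plan, by the superadditivity of $H_t$. By Lemma~\ref{lem:compare}, raising initial wealth by $\Delta$ therefore raises optimal $v_t$ by at most $\beta^t\Delta$. Comparing the long-run plan with the plan that starts at the limit at date $0$, and using \eqref{eq:floor2}, we obtain
\[
0\le W(z)-W_t(z)\le(\beta z)^t(W(z)+b)\le(\beta z)^t\frac{\beta(z(1-b)+b)}{1-\beta z}.
\]
Thus $W_t\to W$ locally uniformly in $(z,b)$. Each $W_t$ is continuous by Lemma~\ref{lem:opt}. \hfill\qedsymbol

\subsection{Proof of existence in Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:exist}

We follow the usual route of truncating the horizon. We treat the production economy. For the benchmark, set $F_t=w_t=G^t$ and $J_t=S_t=\Pi=0$ and omit the firm.

We use the following result (Mas-Colell, Whinston, and Green, 1995, Proposition~17.C.1). An excess demand function on strictly positive prices has a zero if it is continuous, homogeneous of degree zero, and bounded below, satisfies Walras' law, and has a largest component that tends to infinity as prices approach a nonzero boundary point.

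\emph{Finite horizon.} Fix $T\ge1$ and positive prices $(q_0,\dots,q_T)$. The inequalities $J_t\le F_t+D_t$ bound all feasible quantities at each date, independently of $T$. Choose $\bar J$ larger than every feasible value of $J_0,\dots,J_{T-1}$. Let the firm choose $J_0,\dots,J_{T-1}\in[0,\bar J]$, with $J_T=0$, to maximize $\sum_tq_t(F_t-J_t)$. The objective is strictly concave on positive choices, and the Inada condition excludes zero choices. The maximizer is therefore unique, positive, and continuous in $q$.

Define $S_t$ by \eqref{eq:firm_S} with $q_{T+1}S_{T+1}=0$. The first-order conditions are $q_tJ_t\le(1-\mu)q_{t+1}S_{t+1}$, with equality if $J_t<\bar J$. Hence
\[
\Pi\coloneqq\sum_{t=0}^Tq_t(F_t-w_t-J_t)\ge q_0S_0>0,
\]
and $\Pi=q_0S_0$ if no upper bound binds. Let households solve the finite-horizon problem with $\omega_{T+1}=0$ and $v_0=\theta\sum_{t\le T}q_tD_t+\theta^K\Pi+q_0B_0$.

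The excess demand $C_t+J_t-F_t-D_t$ is continuous, homogeneous of degree zero, and bounded below, and it satisfies Walras' law. By \eqref{eq:agg},
\[
q_tC_t\ge\beta^tq_0C_0\ge\beta^t(1-\beta)\sum_{n=0}^Tq_nD_n,
\]
which gives the boundary condition. Hence excess demand has a zero. The resulting allocation is feasible, so $\bar J$ does not bind and \eqref{eq:firm} holds. Set $q_tP_t=\sum_{t<n\le T}q_nD_n$. Aggregating budget constraints gives $\E a_t=S_t+P_t+D_t$ by induction on $t$.

\emph{Infinite horizon.} Normalize $q_0=1$. For each fixed $t$, the following bounds are uniform in $T>t+1$. Feasibility bounds $K_t$, $J_t$, and $C_t$ above, and then \eqref{eq:agg} bounds $S_t+P_t$ above. The inequalities
\[
q_tD_t\le P_0+D_0,\qquad q_tC_t\ge\beta^t(1-\beta)w_0
\]
bound $q_t$ above and away from zero. By \eqref{eq:firm}, $q_tJ_t\ge(1-\mu)\alpha q_{t+1}Y_{t+1}$, where $Y_{t+1}$ is proportional to $K_t^{\alpha\mu}J_t^{\alpha(1-\mu)}$. By induction, $J_t$ and $K_{t+1}$ are bounded away from zero.

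Along a diagonal subsequence, all aggregates converge. By the proof of Lemma~\ref{lem:opt}, household plans converge to optimal plans. At each date they are dominated by a constant multiple of $1+\theta+\theta^K+|B_0|$, so markets clear in the limit. Equations \eqref{eq:noarb}, \eqref{eq:tech}, and \eqref{eq:firm} also pass to the limit, and they imply $P_t>0$ and $S_t>0$. \hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

We treat the benchmark and log-linear accumulation together, setting $\psi=0$ in the benchmark. Let $z=R^*/G<1$ and $g=G_d/G\in(\beta z,z)$, so that $W(z)=\psi(z)$. For $\epsilon\ge0$ and $t\in\mathbb Z$, define
\[
\omega_t^\epsilon=z^{-t}+\epsilon(g/z)^t.
\]
Then $z\le\omega_t^\epsilon/\omega_{t+1}^\epsilon\le z/g<1/\beta$, so the long-run plan of Appendix~\ref{sec:W} exists. Let
\[
\phi(\epsilon)=\mathcal V(\omega^\epsilon)-\psi(z)-\epsilon\psi(z/g).
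\]

\begin{lem}\label{lem:phi}
The function $\phi$ is convex, $\phi(0)=0$, and $\phi'(0+)\in(0,\infty)$.
\end{lem}

\begin{proof}
A convex combination of long-run plans is frugal for the corresponding combination of wage sequences. By Lemma~\ref{lem:compare}, its wealth dominates that of the optimal plan starting at the limit at any date $-n$. Letting $n\to\infty$ proves convexity. Clearly $\phi(0)=0$, and convexity gives $\phi'(0+)\le\phi(1)<\infty$.

To show $\phi'(0+)>0$, measure consumption and wealth in units of the current wage. Let $(c,a)$ be the long-run plan at the constant rate $z$, and put
\[
\rho=\omega_{-1}^\epsilon/\omega_0^\epsilon=z+z(1/g-1)\frac{\epsilon}{1+\epsilon}.
\]
Let $(c',a')$ be optimal from wealth $a_{-1}$ at date $-1$ when the rate is $\rho$ for one period and $z$ thereafter. Lemma~\ref{lem:compare} implies $\Delta\coloneqq a_0'-a_0\ge0$, $a_1'\ge a_1$, and
\begin{equation}
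\mathcal V(\omega^\epsilon)/(1+\epsilon)\ge\E a_0'=\psi(z)+\E\Delta. \label{eq:Vlow}
\end{equation}
By the budget constraint, $c_0'\le c_0+\Delta$. By \eqref{eq:floor}, $c_0\ge\underline c\coloneqq(1-\beta)(\uy-b)$. Thus $H_{-1}(c_0')\le(1+\Delta/\underline c)H_{-1}(c_0)$.

Consider the event on which $\beta zc_{-1}=H_{-1}(c_0)$. It has positive probability. Indeed, if $W(z)>-b$, the credit limit is slack with positive probability. Otherwise $b=\psi(z)=0$ and $\beta z\kappa=1$, and equality holds in a state attaining $\kappa$. On this event, $\beta\rho c_{-1}'\le H_{-1}(c_0')$ and the budget constraints give
\[
(\rho-z)(a_{-1}+y_{-1})-\Delta=\rho c_{-1}'-zc_{-1}\le zc_{-1}\Delta/\underline c.
\]
Hence $\Delta\ge(\rho-z)(\uy-b)/(1+zc_{-1}/\underline c)$ there. It follows that $\E\Delta$ is at least a positive constant times $\epsilon$ for $\epsilon\le1$. Since $\psi(z)\ge\psi(z/g)$, \eqref{eq:Vlow} gives $\phi(\epsilon)\ge\E\Delta$.
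\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let households follow the long-run plan for $\omega^1$. Because $\omega_{t+j}^1=z^{-t}\omega_j^{\epsilon}$ with $\epsilon=g^t$, mean present-value wealth at date $t$ equals $\sigma_t+A_t$, where
\[
\sigma_t=z^{-t}\psi(z)+(g/z)^t\psi(z/g),\qquad A_t=z^{-t}\phi(g^t).
\]
By Lemma~\ref{lem:phi}, $0<A_{t+1}\le(g/z)A_t$ and $A_t\sim\phi'(0+)(g/z)^t$.

In the benchmark, set $q_t=\omega_t^1/G^t$. With capital, fix $K_0>0$ and set recursively $q_t=\omega_t^1/w_t$, $q_tS_t=\sigma_t$, $q_tJ_t=(1-\mu)\sigma_{t+1}$, and $K_{t+1}=K_t^\mu J_t^{1-\mu}$. Direct substitution verifies \eqref{eq:firm}. Moreover, $J_t/Y_t$ has a positive limit, and $k_t=K_t/G^t$ satisfies
\[
\log k_{t+1}=(\mu+\alpha(1-\mu))\log k_t+(1-\mu)\log(J_t/Y_t)-\log G.
\]
Hence $w_t/G^t$ has a positive limit. In both models, we may rescale present values so that $q_0=1$.

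Now define $q_tP_t=A_{t+1}$ and $q_tD_t=A_t-A_{t+1}>0$. Then \eqref{eq:noarb} holds, the asset market clears, $q_tP_t\to0$, and $D_t/G_d^t$ has a positive limit. Aggregating budget constraints shows that the goods market clears. Finally, the portfolios
\[
\theta=\theta^K=\frac{a_0+bw_0}{\E a_0+bw_0},\qquad B_0=bw_0(\theta-1)
\]
deliver the initial wealth of the long-run plan.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:crra}}

Let income alternate between $y_+$ and $y_-$, with half of the households in each state. By homotheticity, we may normalize mean income at the end. For $b\in(0,1)$, define
\[
\eta=2^{1/\gamma}\in(1,2),\quad\lambda=(\beta b)^{1/\gamma},\quad\ell=\frac{2-\eta-\lambda}{\eta-1},\quad h=1+\frac{\ell+2}{\lambda}.
\]
Fix $b$ small enough that $\ell>2b$ and $h>\ell+4$. Set $y_-=\ell-b>b$ and $y_+=h+b$, so that $y_+-y_->4b$. By construction,
\begin{equation}
\lambda(h-1)=\ell+2,\qquad\lambda(h-2)=\eta(\ell+1). \label{eq:cycle}
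\end{equation}

\emph{Stationary equilibrium.} Consider a stationary equilibrium without the asset. Saving is nondecreasing in wealth, so the map from a household's wealth in one high-income period to its wealth in the next is nondecreasing. An invariant distribution of such a map is concentrated on its fixed points. Almost every household therefore alternates between some $(a_+,c_+)$ and $(a_-,c_-)$, where
\begin{equation}
c_+-c_-=y_+-y_--(1+1/R)(a_--a_+). \label{eq:gap}
\end{equation}
The two Euler inequalities imply $\beta R\le1$. If $\beta R=1$, they imply $c_+=c_-$. Then \eqref{eq:gap} gives $a_--a_+>2b$, so mean wealth is positive, a contradiction. Thus $\beta R<1$. If $a_+>-b$, the Euler equation in the low state gives $c_+<c_-$, so $a_->a_+$ by \eqref{eq:gap}. Both Euler inequalities then hold with equality, contradicting $\beta R<1$.

Hence $a_+=-b$ for all households. They all choose the same $a_-$, which equals $b$ by market clearing. Writing $\xi=b/R$, the Euler equation in the high state is
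\[
\Gamma(\xi)\coloneqq\xi^{1/\gamma}\frac{\ell+\xi}{h-\xi}=\lambda.
\]
The function $\Gamma$ increases strictly from $0$ to $\infty$ on $(0,h)$, so there is a unique solution $\xi^*$. By \eqref{eq:cycle} and $3>2\sqrt2$,
\[
\lambda^2=\eta\frac{(\ell+1)(\ell+2)}{(h-1)(h-2)}>\eta\frac{(\ell+\sqrt2)^2}{(h-\sqrt2)^2}=\Gamma(\sqrt2)^2.
\]
Therefore $R^*=b/\xi^*<b/\sqrt2<1$. Since $\beta R^*<1$, the Euler inequality in the low state holds, so this is a stationary equilibrium. Choose any $G_d\in(R^*,b/\sqrt2)$. This proves (i).

\emph{Fundamental equilibrium.} Let $\xi_t=b/R_t$, $p_t=2P_t$, and $d_t=2D_t$. We seek an equilibrium in which high-income households enter each date with wealth $-b$, and low-income households enter with $b+p_t+d_t$ and borrow to the limit. Consumption is then
\[
c_{+,t}=h-\xi_t-p_t,\qquad c_{-,t}=\ell+\xi_t+p_t+d_t,
\]
and markets clear. The Euler equation of high-income households, \eqref{eq:noarb}, and the law of dividends become
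\begin{align*}
\xi_{t+1}&=\lambda\xi_t^{-1/\gamma}(h-\xi_t-p_t)-\ell-bp_t/\xi_t,\\
p_{t+1}&=bp_t/\xi_t-G_dd_t,\\
d_{t+1}&=G_dd_t.
\end{align*}
By \eqref{eq:cycle}, this map exchanges $(1,0,0)$ and $(2,0,0)$. The Jacobian of its second iterate at $(1,0,0)$ is upper triangular with diagonal $(\chi,b^2/2,G_d^2)$, where $\chi>0$. Choose $r\in(G_d^2,b^2/2)$ with $r\ne\chi$.

We use the strong stable manifold theorem (Shub, 1987, Chapter~5, Appendix~III). At a fixed point of a smooth local diffeomorphism, suppose that no eigenvalue has modulus $r\in(0,1)$, and let $E$ be the sum of the generalized eigenspaces with modulus below $r$. Then there is a local $C^1$ manifold tangent to $E$ whose orbits stay near the fixed point and converge to it at rate $O(r^n)$.

The coordinate $d$ is a left eigenvector with eigenvalue $G_d^2<r$, so it does not vanish on $E$. The manifold therefore contains points arbitrarily close to $(1,0,0)$ with $d_0>0$. Along such an orbit, $p_{2n}=O(r^n)$. The product $R_{2n}R_{2n+1}$ converges geometrically to $b^2/2$, so $q_{2n}=O((b^2/2)^{-n})$. Thus $q_{2n}p_{2n}\to0$, and $q_tp_t=\sum_{n>t}q_nd_n>0$ for every $t$.

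For an orbit close enough to the cycle, $c_{-,t}<c_{+,t+1}$ and $\beta R_t<1$, so the Euler inequality of low-income households holds. Wealth, interest rates, and their inverses $1/R_t$ are bounded, and consumption is bounded away from zero, so the transversality condition holds as well. The plans are therefore optimal. Initial portfolios are $(\theta,B_0)=(2,b)$ for low-income households and $(0,-b)$ for high-income households. This proves (ii). \hfill\qedsymbol

\subsection{Proof of Lemma~\ref{lem:K}}

Let $N_t=F_t+D_t$, $k_t=K_t/G^t$, and $d_t=D_t/G^t\to0$. By \eqref{eq:firm_S}, $S_t+w_t\ge F_t$. Hence \eqref{eq:agg} and \eqref{eq:tech} give $(1-\beta)N_t\le C_t\le N_t$ and $J_t\le\beta N_t$, so
\[
Gk_{t+1}\le k_t^\mu\left[\beta(k_t^\alpha+(1-\delta)k_t+d_t)\right]^{1-\mu}.
\]
The right-hand side is increasing in $k_t$ and is below $k_t$ for large $k_t$, uniformly in $t$. Thus $k_t$ is bounded above, and by \eqref{eq:agg} so is $(S_t+P_t)/G^t$. When $\mu=0$, taking upper limits gives
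\[
\limsup_{t\to\infty}k_t^{1-\alpha}\le\frac{\beta}{G-\beta(1-\delta)}.
\]
Since $S_t/w_t=(\alpha+(1-\delta)k_t^{1-\alpha})/(1-\alpha)$ in this case, \eqref{eq:psibar} follows.

For the lower bound, \eqref{eq:agg} implies $q_{t+1}N_{t+1}\ge\beta(1-\beta)q_tN_t$. Combining this with \eqref{eq:firm_J} and $S_{t+1}\ge\alpha F_{t+1}$, we obtain
\[
J_t\ge c\,F_{t+1}\frac{F_t+D_t}{F_{t+1}+D_{t+1}}\ge c\min\left\{F_t,\;F_{t+1}\frac{D_t}{D_{t+1}}\right\},
\]
where $c=(1-\mu)\alpha\beta(1-\beta)$. By Assumption~\ref{asmp:D}, $D_t/D_{t+1}$ is bounded away from zero. Hence $J_t/G^t\ge c'\min\{k_t,k_{t+1}\}^\alpha$ for some $c'>0$. Whenever $k_{t+1}\le k_t$, it follows that
\[
Gk_{t+1}\ge k_{t+1}^\mu(c'k_{t+1}^\alpha)^{1-\mu},
\]
which implies $k_{t+1}\ge\underline k$ for a constant $\underline k>0$. By induction, $k_t\ge\min\{k_0,\underline k\}$ for all $t$. \hfill\qedsymbol

\section*{References}
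\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item A\c{c}\i kg\"oz, \"O. T. (2018). On the existence and uniqueness of stationary equilibrium in Bewley economies with production. \emph{Journal of Economic Theory} 173, 18--55.
\item Aiyagari, S. R. (1994). Uninsured idiosyncratic risk and aggregate saving. \emph{Quarterly Journal of Economics} 109, 659--684.
\item Bewley, T. (1980). The optimum quantity of money. In J. H. Kareken and N. Wallace (eds.), \emph{Models of Monetary Economies}. Federal Reserve Bank of Minneapolis, 169--210.
\item Blanchard, O. (2019). Public debt and low interest rates. \emph{American Economic Review} 109, 1197--1229.
\item Bloise, G. and A. Citanna (2019). Asset shortages, liquidity and speculative bubbles. \emph{Journal of Economic Theory} 183, 952--990.
\item Bosi, S., C. Le Van, and N.-S. Pham (2022). Real indeterminacy and dynamics of asset price bubbles in general equilibrium. \emph{Journal of Mathematical Economics} 100, 102651.
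\item Bosi, S., C. Le Van, and N.-S. Pham (2025). To bubble or not to bubble: Asset price dynamics and optimality in OLG economies. arXiv:2508.03230.
\item Cao, D. (2020). Recursive equilibrium in Krusell and Smith (1998). \emph{Journal of Economic Theory} 186, 104978.
\item Carroll, C. D. and M. S. Kimball (1996). On the concavity of the consumption function. \emph{Econometrica} 64, 981--992.
\item Grandmont, J.-M. (1985). On endogenous competitive business cycles. \emph{Econometrica} 53, 995--1045.
\item Hercowitz, Z. and M. Sampson (1991). Output growth, the real wage, and employment fluctuations. \emph{American Economic Review} 81, 1215--1237.
\item Hirano, T., R. Jinnai, and A. A. Toda (2022). Leverage, endogenous unbalanced growth, and asset price bubbles. arXiv:2211.13100, revised version.
\item Hirano, T. and A. A. Toda (2025). Bubble necessity theorem. \emph{Journal of Political Economy} 133, 111--145.
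\item Huggett, M. (1993). The risk-free rate in heterogeneous-agent incomplete-insurance economies. \emph{Journal of Economic Dynamics and Control} 17, 953--969.
\item Huggett, M. (2004). Precautionary wealth accumulation. \emph{Review of Economic Studies} 71, 769--781.
\item Kocherlakota, N. R. (1992). Bubbles and constraints on debt accumulation. \emph{Journal of Economic Theory} 57, 245--256.
\item Light, B. (2020). Uniqueness of equilibrium in a Bewley--Aiyagari model. \emph{Economic Theory} 69, 435--450.
\item Mas-Colell, A., M. D. Whinston, and J. R. Green (1995). \emph{Microeconomic Theory}. Oxford University Press.
\item Miao, J. (2006). Competitive equilibria of economies with a continuum of consumers and aggregate shocks. \emph{Journal of Economic Theory} 128, 274--298.
\item Montrucchio, L. (2004). Cass transversality condition and sequential asset bubbles. \emph{Economic Theory} 24, 645--663.
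\item Ndiaye, A. (2026). Debt overhang versus liquidity: Equilibrium transitions in heterogeneous-agent economies. arXiv:2612.10055.
\item Pham, N.-S. and A. A. Toda (2026). Comment on `Asset bubbles and overlapping generations'. \emph{Econometrica}. arXiv:2507.12477.
\item Santos, M. S. and M. Woodford (1997). Rational asset pricing bubbles. \emph{Econometrica} 65, 19--57.
\item Shub, M. (1987). \emph{Global Stability of Dynamical Systems}. Springer.
\item Tirole, J. (1985). Asset bubbles and overlapping generations. \emph{Econometrica} 53, 1499--1528.
\item Walsh, K. J. (2026). Proof of steady-state multiplicity in Aiyagari. arXiv:2609.03730.
\item Wilson, C. A. (1981). Equilibrium in dynamic models with an infinity of agents. \emph{Journal of Economic Theory} 24, 95--111.
\item Woodford, M. (1990). Public debt as private liquidity. \emph{American Economic Review} 80(2), 382--388.
\end{list}

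\end{document}
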